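\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OR}{\operatorname{OR}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\opt}{\operatorname{opt}}

\title[Ordering virtually free groups and hyperbolic graphs]{Ordering virtually free groups and hyperbolic graphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20F69}
\keywords{universal travelling salesman problem, order breakpoint, virtually free group, hyperbolic graph}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Erschler and Mitrofanov on the universal travelling salesman problem. A finitely generated group has order breakpoint at most $3$ exactly when it is virtually free, and every hyperbolic graph of bounded degree has an order with bounded order ratio function. For the second statement, a lexicographic order on any geodesic spanning tree suffices.
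\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a total order $T$. To a finite subset $X=\{x_1<_T\dots<_T x_k\}$ one attaches two lengths: the length $l_{\opt}(X)$ of a shortest route through its points, and
\[
l_T(X)=d(x_1,x_2)+\dots+d(x_{k-1},x_k).
\]
Erschler and Mitrofanov \cite{EM} compare them by means of the following invariants.

\begin{definition}
The \emph{order ratio function} $\OR_{M,T}(k)$ is the supremum of $l_T(X)/l_{\opt}(X)$ over the subsets with $2\le \#X\le k+1$ (it is $1$ if $M$ is a point). The \emph{order breakpoint} $\Br(M)$ is the least $s$ such that $\OR_{M,T}(s)<s$ for some order $T$, or $\infty$ if there is no such $s$.
\end{definition}

Our purpose is to give simpler proofs of the two main results of \cite{EM}. In the first one, the group carries the word metric of any finite generating set.

\begin{thmA}[= Thm \ref{thm:A}]
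A finitely generated group $G$ satisfies $\Br(G)\le 3$ if and only if it is virtually free.
\end{thmA}

The proof in \cite{EM} has two branches. Finitely presented groups are reduced, by the theorems of Stallings and Dunwoody, to one-ended groups, which are treated with the help of the classification of groups of linear growth. In the remaining groups one constructs a configuration of three isometrically embedded cycles. We replace both branches by one observation: a locally finite vertex-transitive graph either is quasi-isometric to a tree or contains ladders with three widely spaced rungs. This gives a self-contained description of all such graphs with $\Br\le 3$. The passage to groups uses the following classical theorem (see \cite[7.19]{GH} or \cite[Theorem 4.7]{Antolin}), the only result that we use without proof.

\begin{thm}\label{thm:classical}
A finitely generated group is virtually free if and only if its Cayley graph is quasi-isometric to a tree.
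\end{thm}

This is a standard consequence of the same theorems of Stallings and Dunwoody. Some input of this kind is unavoidable, since the nontrivial half of Theorem \ref{thm:classical} follows from Theorem A and the elementary Lemma \ref{le:upper}.

\medskip

The use of one order for all instances of the travelling salesman problem goes back to Bartholdi and Platzman \cite{BP}. On a tree such an order need lose no more than a factor $2$, as was shown by Schalekamp and Shmoys \cite{SS}. The second result extends this to hyperbolic graphs, with a larger constant.

\begin{thmB}[= Thm \ref{thm:B}]
Every $\delta$-hyperbolic graph $M$ of bounded degree has an order $T$ such that $\sup_k\OR_{M,T}(k)<\infty$.
\end{thmB}

In \cite{EM} the graph is first embedded in $\mathbb H^d$ by the theorem of Bonk and Schramm \cite{BS}. The order comes from a tiling of $\mathbb H^d$, and its analysis uses quasi-geodesics in the tiling, the Morse Lemma, and a bound on the volume of cones derived from the isoperimetric inequality in $\mathbb H^2$. We keep two ideas of that proof: ordering along a tree, and bounding the size of the cone over a path. We apply them in the graph itself, where the bound on the cone becomes a counting argument and none of the other tools is needed.

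We know of no proofs of Theorems A and B other than the original ones. The later result of \cite{EM2} on Assouad--Nagata dimension covers more spaces than Theorem B, but gives a bound that is logarithmic in $k$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:trees} we order trees and graphs quasi-isometric to them. Theorem A is proved in Section \ref{sec:groups}. Theorem B is proved in Section \ref{sec:hyper}, which needs only Lemma \ref{le:tree} from the two sections before it. Appendix \ref{app:edges} gives the version of Theorem B in which the interior points of edges belong to the space.

\section{Preliminaries and basic properties}\label{sec:prelim}

All graphs are connected and have edges of length $1$. Outside the appendix, a graph is identified with the metric space of its vertices. Paths may repeat vertices, and a set of vertices is \emph{connected} if any two of its points are joined by a path inside it. The closed ball of radius $r$ about $z$ is denoted by $B(z,r)$. A finite set $X$ with $l_{\opt}(X)=L$ lies on a path of length $L$, so it has diameter at most $L$ and at most $L+1$ points.

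In each graph we fix a root $o$ and call $|x|=d(o,x)$ the \emph{level} of $x$. For every $x\ne o$ we choose a neighbour of level $|x|-1$, the \emph{parent} of $x$. This defines a \emph{geodesic spanning tree}. The path from $o$ to $x$ in this tree is a geodesic of the graph. We denote it by $[o,x]$, and its vertex of level $n$ by $x(n)$.

In any ordered space $\OR_{M,T}(1)=1$. Also $\OR_{M,T}(3)\le\OR_{M,T}(2)+1$, as one sees by removing the last point of a four-point set. Hence
\begin{equation}\label{eq:br}
\Br(M)\le 3\quad\Longleftrightarrow\quad \OR_{M,T}(3)<3\ \text{ for some order } T.
\end{equation}

\section{Trees and graphs quasi-isometric to trees}\label{sec:trees}

\subsection{Lexicographic orders}
Given a rooted tree, order the children of each vertex. A \emph{lexicographic order} compares two vertices by comparing their paths from the root at the first place where they differ; a path precedes its extensions. The next lemma is the usual reason for the factor $2$ on trees (see \cite{SS} and \cite[Section 3]{EM}).

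\begin{lemma}\label{le:tree}
Let $x_1\le\dots\le x_k$ in a lexicographic order on a rooted tree. Then each edge lies on at most two of the geodesics of the tree that join $x_i$ to $x_{i+1}$.
\end{lemma}

\begin{proof}
The edge from $v$ to its parent lies on the $i$-th geodesic if and only if exactly one of $[o,x_i]$, $[o,x_{i+1}]$ contains $v$. The indices $j$ with $v\in[o,x_j]$ form an interval, so this happens at most twice.
\end{proof}

\subsection{Clusters}
Call two vertices of level $n$ equivalent if they are joined by a path all of whose vertices have level at least $n$. The equivalence classes are the \emph{clusters} of the graph. This is the layering partition of \cite{BCD,CD}. The following lemma is known (see \cite{CD} and \cite[Section 4]{Antolin}); we include its proof.

\begin{lemma}\label{le:clusters}
A graph $\Gamma$ is quasi-isometric to a tree if and only if the diameters of its clusters are bounded. If they are at most $D$, there is a map $\varphi$ from $\Gamma$ onto a rooted tree $\tau$ such that
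\begin{equation}\label{eq:additive}
d_\tau(\varphi(x),\varphi(y))\le d(x,y)\le d_\tau(\varphi(x),\varphi(y))+D .
\end{equation}
\end{lemma}

\begin{proof}
The parents of equivalent vertices are equivalent, so the clusters form a rooted tree $\tau$. Let $\varphi(x)$ be the cluster of $x$. Adjacent vertices lie in equal or adjacent clusters, which gives the first inequality. If the last common ancestor of $\varphi(x)$ and $\varphi(y)$ has level $j$, then it contains $x(j)$ and $y(j)$. Hence $d(x,y)\le(|x|-j)+D+(|y|-j)$, which is the second inequality.

Conversely, fix a quasi-isometry from $\Gamma$ to a tree. Let $x,y$ have level $n$ and be joined by a path $Q$ at levels at least $n$. The images of $[o,x]$, $[o,y]$ and $Q$ move by bounded steps, so each passes within bounded distance of the centre of the tripod spanned by the images of $o,x,y$. Thus there are $x'\in[o,x]$, $y'\in[o,y]$ and $z\in Q$ at mutual distances at most $c$, where $c$ depends only on the quasi-isometry. Since $|z|\ge n$, we have $|x'|,|y'|\ge n-c$, and so $d(x,y)\le 3c$.
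\end{proof}

\begin{lemma}\label{le:upper}
If a graph $\Gamma$ is quasi-isometric to a tree, then $\Br(\Gamma)\le 3$.
\end{lemma}

\begin{proof}
Take $\varphi$, $\tau$ and $D$ as above. Let $T$ compare vertices by a lexicographic order of their images in $\tau$, with an arbitrary order inside each cluster. Let $2\le\#X\le 4$ and $L=l_{\opt}(X)$. A path of length $L$ through $X$ is mapped onto a subtree with at most $L$ edges. By Lemma \ref{le:tree} and \eqref{eq:additive},
\[
l_T(X)\le 2L+3D .
\]
Distances are integers, and two points of $X$ can be at distance $L$ only if they are the ends of that path. Therefore we also have $l_T(X)\le 3L-1$. Multiplying this by $3D$ and adding the previous inequality gives $(3D+1)\,l_T(X)\le(9D+2)L$. Hence $\OR_{\Gamma,T}(3)\le 3-1/(3D+1)$.
\end{proof}

\section{Graphs and groups with small order breakpoint}\label{sec:groups}

Two disjoint pairs of points of an ordered set \emph{cross} if their four points alternate, that is, if exactly one point of either pair lies between the points of the other. Two sets \emph{cross} if they contain pairs that do. Crossing is unaffected by a \emph{cyclic shift} of the order, which moves an initial segment to the end.

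Two crossing edges form what is called in \cite{EM} a snake on four points of width $1$. The device of following a path until such a snake appears, used in the next proof, is also taken from there.

\begin{lemma}\label{le:cross}
Let $T$ be an order on a graph $\Gamma$ with $\OR_{\Gamma,T}(3)<3$. Then there is an integer $K\ge0$ such that
\begin{equation}\label{eq:cross}
\text{any two connected sets that cross are at distance at most } K.
\end{equation}
\end{lemma}

\begin{proof}
If two edges at distance $r$ cross, the set $X$ of their ends has $l_T(X)\ge 3r$ and $l_{\opt}(X)\le r+2$. So $3r/(r+2)\le\OR_{\Gamma,T}(3)<3$, and $r$ is bounded by some $K$.

Now let $U,V$ be disjoint connected sets with crossing pairs $\{u,u'\}\subset U$ and $\{v,v'\}\subset V$. A path from $v$ to $v'$ in $V$ has an edge $e$ with exactly one end between $u$ and $u'$, so $e$ crosses $\{u,u'\}$. For the same reason, a path from $u$ to $u'$ in $U$ has an edge that crosses $e$. Hence $d(U,V)\le K$.
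\end{proof}

\begin{definition}
A \emph{$K$-ladder} in a graph consists of connected sets $U,V$ (the \emph{sides}) and $P_1,P_2,P_3$ (the \emph{rungs}) such that each rung meets both sides, $d(U,V)>2K+1$, and $d(P_i,P_j)>K$ for $i\ne j$.
\end{definition}

Up to constants, these are the fat theta curves of Fujiwara and Papasoglu \cite{FP}; see also \cite{BMS,PS}. The next lemma is a coarse form of the fact that $K_{2,3}$ is not outerplanar. It takes the place of the domino and trimino arguments of \cite{EM}.

\begin{lemma}\label{le:noladder}
An ordered graph satisfying \eqref{eq:cross} contains no $K$-ladder.
\end{lemma}

\begin{proof}
Suppose that it does, and choose $u_i\in U\cap P_i$ and $v_i\in V\cap P_i$. The sides do not cross, so after a cyclic shift all the $u_i$ precede all the $v_j$. Number the rungs so that $u_1<u_2<u_3$. The rungs do not cross, hence
\[
u_1<u_2<u_3<v_3<v_2<v_1 .
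\]
The set $P_2$ contains $u_2$ and crosses neither $\{u_1,v_1\}$ nor $\{u_3,v_3\}$. It therefore lies in the union of the order intervals $(u_1,u_3)$ and $(v_3,v_1)$. It meets both, so it contains an edge with one end in each. This edge crosses both $\{u_1,u_3\}$ and $\{v_3,v_1\}$. By \eqref{eq:cross} it is within $K$ of each side, and $d(U,V)\le 2K+1$, a contradiction.
\end{proof}

To find a ladder, we take a geodesic whose ends can be joined far from one of its points, as in the negation of Manning's bottleneck property \cite{Manning}. Transitivity then supplies a second way around this point, at an intermediate distance (Figure \ref{fig:ladder}).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-5,0)--(5,0);
\draw[ultra thick] (-0.9,0)--(0.9,0);
\draw[ultra thick] (1.8,0) arc (0:180:1.8 and 1.2);
\draw[ultra thick] (5,0) arc (0:180:5 and 2.4);
\fill (0,0) circle (2.5pt);
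\node[below] at (0,-0.05) {$z$};
\node[below] at (-5,-0.05) {$o$};
\node[below] at (5,-0.05) {$x$};
\node[below] at (-3,0) {$U$};
\node[below] at (3,0) {$V$};
\node[above] at (0,0.05) {$P_1$};
\node[above] at (0,1.2) {$P_2$};
\node[above] at (0,2.4) {$P_3$};
\end{tikzpicture}
\caption{The rungs are kept apart by their distances from $z$.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{le:ladder}
A locally finite vertex-transitive graph that is not quasi-isometric to a tree contains a $K$-ladder for every integer $K\ge0$.
\end{lemma}

\begin{proof}
Put $r=2K+2$. A \emph{detour} around a vertex $z$ is a path that stays at distance at least $r$ from $z$ and has both ends at distance exactly $r$. There are finitely many possible pairs of ends. So for some integer $R\ge r+K$, any two vertices joined by a detour around $z$ are joined by one inside $B(z,R-K)$. By transitivity, the same $R$ serves for all $z$.

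By Lemma \ref{le:clusters}, some cluster contains vertices $x,y$ with $d(x,y)>4R+2$. Their level $n$ is then at least $2R+2$. Put $z=x(n-R-1)$. Let $P_3$ be the union of $[o,y]$ and a path from $y$ to $x$ at levels at least $n$. The latter path clearly misses $B(z,R)$. So does $[o,y]$: a vertex $w\in[o,y]\cap B(z,R)$ would have level at least $n-2R-1$, giving
\[
d(x,y)\le d(x,z)+d(z,w)+d(w,y)\le (R+1)+R+(2R+1)=4R+2 .
\]

The two vertices of $[o,x]$ at distance $r$ from $z$ are thus joined by a detour: follow $[o,x]$ away from $z$ to its ends, and connect the ends in $P_3$. Let $P_2$ be a detour between the same two vertices inside $B(z,R-K)$. Finally, let $P_1=[o,x]\cap B(z,K+1)$, and let $U,V$ be the two segments of $[o,x]\setminus B(z,K)$.

Each $P_i$ meets $U$ and $V$, and $d(U,V)=2K+2$. The distance to $z$ is at most $K+1$ on $P_1$, between $2K+2$ and $R-K$ on $P_2$, and greater than $R$ on $P_3$. Hence the rungs are more than $K$ apart.
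\end{proof}

\begin{thm}\label{thm:A}
A locally finite vertex-transitive graph $\Gamma$ has $\Br(\Gamma)\le 3$ if and only if it is quasi-isometric to a tree. In particular, a finitely generated group $G$ has $\Br(G)\le 3$ if and only if it is virtually free.
\end{thm}

\begin{proof}
If $\Br(\Gamma)\le 3$, then by \eqref{eq:br} and Lemmas \ref{le:cross} and \ref{le:noladder} there is $K$ such that $\Gamma$ has no $K$-ladder. By Lemma \ref{le:ladder}, $\Gamma$ is quasi-isometric to a tree. The converse is Lemma \ref{le:upper}. For the second claim, apply the first to a Cayley graph and use Theorem \ref{thm:classical}.
\end{proof}

\section{Hyperbolic graphs}\label{sec:hyper}

\subsection{Definitions}
Let $\Gamma$ be a graph of bounded degree which is \emph{$\delta$-hyperbolic}, meaning that any four vertices satisfy
\[
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+\delta .
\]
Write $(x|y)=\frac12(|x|+|y|-d(x,y))$ for the Gromov product; it lies between $0$ and $\min\{|x|,|y|\}$. For $w=o$ the condition reads $(x|z)\ge\min\{(x|y),(y|z)\}-\delta/2$. If $0\le n\le(x|y)$, two applications along the sequence $x(n),x,y,y(n)$ give $(x(n)|y(n))\ge n-\delta$. Fixing an integer $\theta\ge\max\{1,2\delta\}$, we obtain the familiar thinness property
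\begin{equation}\label{eq:thin}
d(x(n),y(n))\le\theta\qquad\text{for all integers } 0\le n\le (x|y).
\end{equation}
Hyperbolicity will be used only in this form. Let $b$ be the maximal number of vertices in a ball of radius $5\theta$.

\subsection{The cone over a path}
The following is a discrete counterpart of the cone estimate in \cite[Section 5]{EM}. The idea is that, away from the path, the width of the cone doubles every $3\theta$ levels, unless the cone is as thin as a single geodesic.

\begin{lemma}\label{le:cone}
Let $P$ be a path of length $L\ge 1$, let $h$ be the maximal level of its vertices, and put $m=\max\{0,h-L\}$. Let $Y$ be the set of vertices of level at least $m$ in $\bigcup_{x\in P}[o,x]$. Then $\#Y\le 8b^2L$.
\end{lemma}

\begin{proof}
Call a set \emph{separated} if its points are more than $\theta$ apart. Let $Y_n$ be the set of vertices of level $n$ in $Y$, and let $s_n$ be the largest size of a separated subset of $Y_n$; thus $s_n=0$ for $n>h$. Let $W$ be the set of vertices at distance at most $5\theta$ from $P$, and let $w_n$ be the number of its vertices of level $n$. We claim that
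\begin{equation}\label{eq:double}
s_n\le w_n+1+\tfrac12\, s_{n+3\theta}\qquad (m\le n\le h).
\end{equation}

Take a separated subset of $Y_n$ of size $s_n$, delete its points that lie in $W$, and call the result $S$. If $\#S\le 1$, the claim holds. Otherwise it suffices to find a separated set of $2\#S$ points in $Y_N$, where $N=n+3\theta$.

Put $\pi(x)=x(\min\{N,|x|\})$. Adjacent vertices have images at distance at most $\theta$: either both are fixed by $\pi$, or their Gromov product is at least $N$ and \eqref{eq:thin} applies. So the sequence $\pi(P)$ moves by steps of length at most $\theta$. It is contained in $P\cup Y_N$.

For each $v\in S$ choose $x\in P$ with $x(n)=v$. Since $v\notin W$, we have $|x|>N$; put $v'=\pi(x)\in Y_N$. For distinct $u,v\in S$ we have $d(u'(n),v'(n))=d(u,v)>\theta$, so \eqref{eq:thin} gives $(u'|v')<n$, that is,
\[
d(u',v')>6\theta .
\]
As $\#S\ge2$, the sequence $\pi(P)$ passes through $v'$ and through a point outside $B(v',\theta)$. It therefore contains a point $v''$ with $\theta<d(v',v'')\le 2\theta$. Since $d(v,v'')\le 5\theta$ and $v\notin W$, this point is not on $P$, so it is in $Y_N$. Pairs $\{v',v''\}$ that come from different elements of $S$ are more than $6\theta-4\theta$ apart. Their union is the required separated set, and \eqref{eq:double} follows.

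Put $\sigma=s_m+\dots+s_h$. There are at most $L+1$ terms, and $\#W\le b(L+1)$. Summing \eqref{eq:double} gives $\sigma\le(b+1)(L+1)+\sigma/2$, whence $\sigma\le 8bL$. Each $Y_n$ is covered by $s_n$ balls of radius $\theta$, so $\#Y\le b\sigma$.
\end{proof}

\begin{thm}\label{thm:B}
Let $\Gamma$ be a $\delta$-hyperbolic graph of bounded degree, and let $T$ be a lexicographic order on any geodesic spanning tree of $\Gamma$. Then, with $\theta$ and $b$ as above,
\[
\OR_{\Gamma,T}(k)\le 16b^2+2\theta\qquad\text{for all } k\ge 1 .
\]
\end{thm}

\begin{proof}
Let $X$ be a finite set of at least two vertices, and let $P$ be a path of length $L=l_{\opt}(X)$ through $X$. Define $h,m,Y$ as in Lemma \ref{le:cone}, and take $z\in P$ of level $h$. Every $x\in P$ satisfies $(x|z)\ge|z|-d(x,z)\ge h-L$, so $(x|z)\ge m$. Thus $|x|\ge m$, and $d(x(m),z(m))\le\theta$ by \eqref{eq:thin}.

Join each pair $x,y$ of consecutive points of $X$ by the geodesic of the spanning tree; it lies in $[o,x]\cup[o,y]$. If it visits levels less than $m$, it does so between $x(m)$ and $y(m)$, and we replace this portion by a path of length at most $2\theta$ in $\Gamma$. There are at most $L$ replacements. Every retained edge joins a vertex of $Y$ to its parent, and is used at most twice by Lemma \ref{le:tree}. Hence
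\[
l_T(X)\le 2\,\#Y+2\theta L\le(16b^2+2\theta)L . \qedhere
\]
\end{proof}

\begin{rem}
If the degrees are at most $\Delta$, then $b\le(\Delta+1)^{5\theta}$, so the bound is explicit in $\delta$ and $\Delta$. For a hyperbolic group the order is explicit too. Represent each element by its alphabetically first geodesic word. These words are closed under taking prefixes, so they define a geodesic spanning tree, and one can take for $T$ their dictionary order.
\end{rem}

\appendix

\section{Graphs with edges included}\label{app:edges}

As in \cite{EM}, Theorem B also holds when $M$ contains the interior points of the edges. We use a variant of the star orders of that paper; the bound on the degrees makes the estimate short.

Subdividing each edge in two and doubling the metric does not change the ratios. So we may assume that there are no loops, and then each edge is isometric to $[0,1]$. Let $\Delta$ bound the degrees. By Theorem \ref{thm:B}, the vertices have an order $T$ whose order ratio function is bounded by some $C$.

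Call the vertices and the open edges \emph{cells}. Let $\psi$ fix each vertex and send each open edge to one of its ends. Define an order $T'$ on $M$ by first comparing the images under $\psi$. Within a fibre of $\psi$, list the cells one after another, each edge being ordered from one end to the other.

Let $X\subset M$ be finite, with $L=l_{\opt}(X)>0$. A continuous path of length $L$ through $X$ contains at most $L+1$ vertices. Either it lies in one open edge, or every open edge that it meets has an end on it. So the number $q$ of cells that meet $X$ is at most $(\Delta+1)(L+1)$. The route through $X$ in the order $T'$ makes $q-1$ steps between cells, and its steps inside any one cell have total length at most $\min\{1,L\}$.

If $L\le1$, then $l_{T'}(X)\le 2qL\le4(\Delta+1)L$, since no step is longer than $L$. If $L>1$, we use that $\psi$ moves points by at most $1$. Choosing one point of $X$ over each point of $\psi(X)$ shows that $l_{\opt}(\psi(X))\le L+2q$. Therefore
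\[
l_{T'}(X)\le l_T(\psi(X))+3q\le C(L+2q)+3q ,
\]
where $q\le2(\Delta+1)L$. In both cases $l_{T'}(X)/L$ is bounded in terms of $C$ and $\Delta$. \qed

\begin{thebibliography}{99}

\bibitem{Antolin} Y.~Antol\'{\i}n, \emph{On Cayley graphs of virtually free groups}, Groups Complex. Cryptol. \textbf{3} (2011), 301--327; arXiv:0911.2177.

\bibitem{BP} J.~J.~Bartholdi III and L.~K.~Platzman, \emph{An $O(N\log N)$ planar travelling salesman heuristic based on spacefilling curves}, Oper. Res. Lett. \textbf{1} (1982), 121--125.

\bibitem{BS} M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem{BCD} A.~Brandst\"adt, V.~Chepoi and F.~Dragan, \emph{Distance approximating trees for chordal and dually chordal graphs}, J. Algorithms \textbf{30} (1999), 166--184.

\bibitem{BMS} M.~Bruner, A.~Mitra and H.~Steiger, \emph{Bottlenecking in graphs and a coarse Menger-type theorem}, arXiv:2406.07802.

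\bibitem{CD} V.~Chepoi and F.~Dragan, \emph{A note on distance approximating trees in graphs}, European J. Combin. \textbf{21} (2000), 761--766.

\bibitem{EM} A.~Erschler and I.~Mitrofanov, \emph{Spaces that can be ordered effectively: virtually free groups and hyperbolicity}, arXiv:2011.01732.

\bibitem{EM2} A.~Erschler and I.~Mitrofanov, \emph{Assouad--Nagata dimension and gap for ordered metric spaces}, arXiv:2109.12181.

\bibitem{FP} K.~Fujiwara and P.~Papasoglu, \emph{A coarse-geometry characterization of cacti}, arXiv:2305.08512.

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. \textbf{83}, Birkh\"auser, Boston, 1990.

\bibitem{Manning} J.~F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem{PS} P.~Papasoglu and E.~Swenson, \emph{Additive quasi-isometries and cacti}, arXiv:2609.15917.

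\bibitem{SS} F.~Schalekamp and D.~B.~Shmoys, \emph{Algorithms for the universal and a priori TSP}, Oper. Res. Lett. \textbf{36} (2008), 1--3.

\end{thebibliography}

\end{document}
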